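\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Universal flopping algebras via lifting relations]{The presentations of the universal flopping algebras via lifting relations}
\author{Claude}
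\date{Autonomous unpublished manuscript}

\begin{abstract}
Karmazyn attached a noncommutative algebra to the universal flop of each length $1,\dots,6$ and presented it by a quiver with relations over a polynomial ring.

We give a short proof of these presentations. We find the relations on the central fibre by an elementary argument and lift them directly to the base of the universal flop, mostly by the Cayley--Hamilton theorem. A count of degrees then shows that their coefficients are coordinates on the base. The two long relations in length $5$ turn out to say that a $2\times 2$ companion matrix is a root of a quintic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Katz and Morrison \cite{KM} sorted simple threefold flops into six families, indexed by the length $l$, and showed that each flop is locally pulled back from a universal flop of the same length. Karmazyn \cite{K19} encoded this universal flop in the endomorphism algebra $\mathcal{A}_l$ of Van den Bergh's tilting bundle \cite{VdB}, and gave generators and relations for $\mathcal{A}_l$. These have been used to construct flops of every length \cite{K19} and to compute noncommutative deformations of rational curves \cite{Kaw}.

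The purpose of this paper is to reprove the presentations by a shorter route. We first state them, and then describe the proof and its relation to earlier work.

\subsection*{Universal flops and noncommutative algebras}
Let $\mathbb{H}_l$ be the coordinate ring of the base of the universal flop of length $l$; the definitions are recalled in Sections \ref{sec:klein} and \ref{sec:alg}. Every quiver in the theorem has two vertices, $0$ and $c$. Paths are composed from left to right, and a scalar term in a relation is understood to be multiplied by the appropriate idempotent.

\begin{theorem}[{\cite[Theorem 1.3]{K19}}; proof in Section \ref{sec:proof}]\label{thm:main}
The ring $\mathbb{H}_l$ is a polynomial ring on homogeneous elements as listed below, and $\mathcal{A}_l\cong\mathbb{H}_lQ_l/I_l$ as $\mathbb{H}_l$-algebras for the following quivers $Q_l$ and generators of $I_l$. For $l\ge2$ the quiver $Q_l$ has arrows $a\colon 0\to c$ and $a^*\colon c\to 0$, and loops $\beta,\gamma,\delta$ at $c$.
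\begin{enumerate}
\item Length $1$, $\mathbb{H}_1=\C[t]$. The arrows are $a_0,a_1^*\colon 0\to c$ and $a_0^*,a_1\colon c\to0$, and
\[
a_0a_0^*-a_1^*a_1=t,\qquad a_1a_1^*-a_0^*a_0=-t.
\]
\item Length $2$, $\mathbb{H}_2=\C[t,T_0^\beta,T_0^\gamma,T_0^\delta]$.
\[
aa^*=t,\quad \beta^2=T_0^\beta,\quad \gamma^2=T_0^\gamma,\quad \delta^2=T_0^\delta,\quad a^*a+\beta+\gamma+\delta=\tfrac t2 .
\]
\item Lengths $3,4,6$. Put $(n_\beta,n_\gamma)=(3,3),(2,4),(2,3)$ respectively. Then
\[
\mathbb{H}_l=\C[t,T_0^\beta,\dots,T^\beta_{n_\beta-2},T_0^\gamma,\dots,T^\gamma_{n_\gamma-2},T_0^\delta,\dots,T^\delta_{l-3}].
\]
With $P(x)=x^{l-1}-\sum_{i=0}^{l-3}T_i^\delta x^i$, the relations are
\begin{gather*}
a\delta=ta,\qquad \delta a^*=ta^*,\qquad aa^*=P(t),\qquad a^*a=P(\delta),\\
\beta^{n_\beta}=\sum_{i=0}^{n_\beta-2}T_i^\beta\beta^i,\qquad
\gamma^{n_\gamma}=\sum_{i=0}^{n_\gamma-2}T_i^\gamma\gamma^i,\qquad
\beta+\gamma+\delta=\tfrac tl .
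\end{gather*}
\item Length $5$, $\mathbb{H}_5=\C[t,T_0^\delta,T_1^\delta,T_2^\delta,T_0,T_1,T_2,T_3]$. With $P(x)=x^4-T_2^\delta x^2-T_1^\delta x-T_0^\delta$, the relations are
\begin{gather*}
a\delta=ta,\quad \delta a^*=ta^*,\quad aa^*=P(t),\quad a^*a=P(\delta),\quad \delta-\beta=\tfrac t5,\\
\gamma\beta\gamma+\gamma^2\beta+\gamma\beta^3=-T_3\gamma\beta-T_2\gamma-T_0,\\
(\gamma+\beta^2)^2+\beta\gamma\beta=-T_3(\gamma+\beta^2)-T_2\beta-T_1 .
\end{gather*}
\end{enumerate}
\end{theorem}

\subsection*{Universal flops and lifting relations}
The proof in \cite{K19} presents the central fibre by computing projective resolutions of simple modules. It then passes to the deformed preprojective algebra over the Cartan subalgebra $\mathfrak h$ and works out, length by length, the invariants of a Weyl subgroup and the changes of variable that make the relations invariant. Finally it appeals to flatness of the presented algebra and descends from $\mathfrak h$ to $\Spec\mathbb{H}_l$. Karmazyn and Pan \cite{KP} have recently extended the comparison with the deformed preprojective algebra to every vertex of a Dynkin diagram, and have corrected some slips in \cite{K19}. We know of no proof of the theorem by another route.

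Our proof never leaves $\mathbb{H}_l$. It has three steps.
\begin{enumerate}
\item On the central fibre the relations are complete, because any representation satisfying them extends to a representation of the preprojective algebra.
\item The relations lift to $\mathcal{A}_l$ in the required shape, with some coefficients in $\mathbb{H}_l$. Most of them come from characteristic polynomials.
\item These coefficients vanish simultaneously only at the origin, and they have the degrees of a set of generators of $\mathbb{H}_l$. So they generate.
\end{enumerate}
Thus we need no projective resolutions, no deformed preprojective algebra, no formulas for invariants and no descent. Flatness of the presented algebra is a consequence.

Several of the ingredients have earlier sources. Mellit \cite[Theorem 1]{Mel} presented the corner of a preprojective algebra at the centre of a star. Rebuilding a leg of a quiver from the images of the powers of an operator goes back to Kraft and Procesi \cite{KrP}; see also \cite{CB}. Our companion matrix is a small instance of the block matrices used for quiver varieties of type $A$ in \cite{Maf,MV}. Flatness for endomorphism algebras of lifted tilting bundles is treated in \cite{K18}, and \cite{K19} also uses the graded Nakayama lemma. Constraining lifted relations by their syzygies is the usual method for PBW deformations \cite{BG}, and the trace argument for the linear relation is familiar from \cite{CBH}. The contribution here is steps (2) and (3) as a replacement for the passage through $\mathfrak h$, together with the treatment of length $5$.

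\section{Kleinian singularities and simultaneous resolutions}\label{sec:klein}

This section and the next fix notation and state the background results that we use.

\subsection{Kleinian singularities and resolutions}
The length $l$ determines a Dynkin diagram $\Gamma$ and a vertex $c$ whose coefficient in the highest root is $l$:
\[
\begin{array}{c|cccccc}
l&1&2&3&4&5&6\\ \hline
\Gamma&A_1&D_4&E_6&E_7&E_8&E_8\\
\Gamma\setminus c&\emptyset&A_1A_1A_1&A_2A_2A_1&A_1A_3A_2&A_4A_3&A_1A_2A_4
\end{array}
\]
Let $0$ be the extending vertex of the extended diagram $\widetilde\Gamma$. For $l\ge2$ the vertex $c$ is at distance $l-1$ from $0$. It is the branch vertex if $l=2,3,4,6$, and is adjacent to the branch vertex if $l=5$.

Let $X_\Gamma=\Spec R$ be the Kleinian singularity of type $\Gamma$, where $R$ is graded as a ring of invariants of $\C^2$ with coordinates in degree $1$. Let $\widetilde Y$ be its minimal resolution, and let $Y$ be obtained from $\widetilde Y$ by contracting all exceptional curves except the one labelled $c$.

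Let $\Pi$ be the preprojective algebra of $\widetilde\Gamma$, graded by path length. It is the path algebra of the double of any orientation of $\widetilde\Gamma$, modulo $\sum[x,x^*]$ with the sum over the oriented edges $x$. It is isomorphic to its opposite. We use the McKay correspondence in the following form \cite{AV,KV}, \cite[Section 3]{CBH}. There are $\C^*$-equivariant indecomposable bundles $\cM_i$ on $\widetilde Y$, indexed by the vertices of $\widetilde\Gamma$, with $\cM_0=\cO$ and
\begin{equation}\label{eq:mckay}
\End_{\widetilde Y}\Big(\bigoplus\cM_i\Big)\cong\Pi
\end{equation}
as graded algebras. For $i\ne0$ the rank of $\cM_i$ is the coefficient of $i$ in the highest root.

\subsection{Simultaneous partial resolutions}
Let $\mathfrak h$ be the Cartan subalgebra of $\Gamma$, with linear functions in degree $2$. Let $W$ be the Weyl group and $W_C$ the subgroup belonging to $\Gamma\setminus c$. The semiuniversal deformations of $X_\Gamma$ and $Y$ have bases $\mathfrak h/W$ and $\mathfrak h/W_C$, and give $\C^*$-equivariant morphisms
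\[
\cY_l\xrightarrow{\ \pi\ }\cX_l=\Spec\cR\longrightarrow\mathfrak h/W_C=\Spec\mathbb{H}_l ,
\]
where $\cX_l$ is the pullback of the family over $\mathfrak h/W$ \cite{Slo,Pin,KM}. Both $\cY_l$ and $\cX_l$ are integral and flat over the base, with central fibres $Y$ and $X_\Gamma$. The map $\pi$ is projective and birational, its fibres have dimension at most $1$, and $\mathbf R\pi_*\cO=\cO$. It is one side of the universal flop of length $l$.

From now on write $H=\mathbb{H}_l$. Let $H_d$ be its part of degree $d$ and $H_+$ the ideal of the origin. We need just two facts about the base.
\begin{itemize}
\item[(B1)] $H$ is a polynomial ring with one generator of degree $2$, and generators of degrees $4,6,\dots,2n$ for each component $A_{n-1}$ of $\Gamma\setminus c$.
\item[(B2)] No fibre of $\cX_l$ away from the origin is isomorphic to $X_\Gamma$.
\end{itemize}
The first holds because $\mathfrak h$ is the sum of a trivial line and the reflection representations of the symmetric factors of $W_C$. For the second, the singularities of the fibre over the image of $\xi\in\mathfrak h$ correspond to the irreducible components of the system of roots vanishing at $\xi$ \cite[\S\S6.5, 8.7]{Slo}. If $\xi\ne0$ this system has smaller rank than $\Gamma$.

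\section{Construction of the universal flopping algebras}\label{sec:alg}

We recall Van den Bergh's construction \cite[\S\S3.4, 3.5]{VdB}. Complete $\cR$ at the origin, and let $\cL$ be a line bundle of degree $1$ on the exceptional curve. A minimal generating set of $\mathrm H^1(\cL^{-1})$ defines an extension
\[
0\to\cO^{\oplus k}\to\cM\to\cL\to0 .
\]
Then $\cO\oplus\cM^\vee$ is the basic projective generator of ${}^0\!\Per$, and in particular a tilting bundle. On the completion of $\widetilde Y$ the same recipe, applied to the line bundle of degree $1$ on the curve $i$ and degree $0$ on the other curves, gives $\cM_i$.

As in \cite[Section 3]{K19}, we also write $\cM$ for the $\C^*$-equivariant bundle on $\cY_l$ with this completion. The \emph{universal flopping algebra of length $l$} is the graded $H$-algebra
\[
A=\mathcal{A}_l=\End_{\cY_l}(\cO\oplus\cM^\vee)^{\mathrm{op}}=\End_{\cY_l}(\cO\oplus\cM).
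\]
Its two summands give idempotents $e_0$ and $e_c$, with $e_0Ae_0=\cR$. Put $\bar A=A/H_+A$. The next statement is standard (compare \cite[Theorem 4.6]{KIWY} and \cite{K18}), and we include the argument.

\begin{proposition}\label{prop:flat}
The bundle $\cM$ has rank $l$, and $A$ is a free graded $H$-module. For a suitable linearisation of $\cM$ there is a graded isomorphism $\bar A\cong e\Pi e$, where $e=e_0+e_c$.
\end{proposition}

\begin{proof}
The bundle $\mathcal{E}nd(\cO\oplus\cM)$ has no higher cohomology. So its \v Cech complex, a bounded complex of flat $H$-modules, resolves $A$. Hence $A$ is flat over $H$ and its formation commutes with base change. Being graded and bounded below, it is free.

Let $g\colon\widetilde Y\to Y\subset\cY_l$ be the natural map. Since $\mathbf Rg_*\cO=\cO_Y$, we get $\bar A=\End(\cO\oplus g^*\cM)$. Since $\mathrm H^1$ is right exact on $\cY_l$, we also get $\mathrm H^1(g^*\cL^{-1})=\mathrm H^1(\cL^{-1})\otimes_H\C$. Minimal generators therefore restrict to minimal generators, and $g^*\cM\cong\cM_c$ after completion.

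The completed endomorphism ring of $\cM_c$ is local, so some homogeneous map $g^*\cM\to\cM_c$ is invertible after completion. Its degeneracy locus is closed, $\C^*$-stable and disjoint from the exceptional fibre, hence empty. Twist the linearisation so that this map has degree $0$, and apply \eqref{eq:mckay}.
\end{proof}

Two consequences will be used repeatedly.
\begin{itemize}
\item[(A1)] If homogeneous elements of $A$ have images in $\bar A$ that are linearly independent (respectively, span), then they are linearly independent (respectively, span) over $H$. This is the graded Nakayama lemma for a free module.
\item[(A2)] Let $K$ be the fraction field of $\cR$. Then $A\subset A\otimes_{\cR}K=\Mat_{1+l}(K)$. Each $b\in e_cAe_c=\End(\cM)$ has a characteristic polynomial $\chi_b\in\cR[x]$ of degree $l$, compatible with restriction to fibres, and $\chi_b(b)=0$.
\end{itemize}

\section{Explicit realisations of the universal flopping algebras}

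We pass from the minimal resolution to the partial resolution, and then to its deformation. Until Section \ref{sec:proof} we assume $l\ge2$.

It helps to write the relations uniformly. For $l\ge3$ rename the loop $\delta$ as $\eps$. For $l=2$ adjoin a new loop $\eps$, which the relations will identify with $a^*a$. Call the loops other than $\eps$ \emph{short}.
\begin{itemize}
\item If $l\ne5$, each short loop $b$ has an exponent $n_b$, equal to $2$ if $l=2$ and given in Theorem \ref{thm:main}(3) otherwise. Let $\sigma$ be the sum of the short loops.
\item If $l=5$, put $\sigma=-\beta$ and $\Theta=\left(\begin{smallmatrix}\beta&1\\ \gamma&0\end{smallmatrix}\right)$.
\end{itemize}
The arrows $a,a^*$ have degree $l-1$. All loops have degree $2$, except that $\gamma$ has degree $4$ when $l=5$. Call a polynomial $x^n+h_2x^{n-2}+\dots+h_n$ with $h_i\in H_{2i}$ \emph{normalised}. We consider the relations
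\begin{gather}
a\eps=ta,\qquad \eps a^*=ta^*,\qquad aa^*=P(t),\qquad a^*a=P(\eps),\tag{L}\label{L}\\
P_b(b)=0\ \text{ for each short loop } b\quad(l\ne5),\qquad F(\Theta)=0\quad(l=5),\tag{S}\label{S}\\
\eps+\sigma=s,\tag{$\Sigma$}\label{Sig}
\end{gather}
where $s,t\in H_2$ and $P,P_b,F$ are normalised of degrees $l-1,n_b,5$.

For $s=t/l$ these have exactly the shape of the relations in Theorem \ref{thm:main}. When $l=2$ we have $P(x)=x$, so \eqref{L} just says $\eps=a^*a$ and $aa^*=t$. When $l=5$, let $v_1,v_2$ be the standard column vectors. Then $\Theta v_2=v_1$ and $\Theta^kv_1=(u_k,\gamma u_{k-1})^{\mathsf T}$, where $u_0=1$, $u_1=\beta$ and $u_{k+1}=\beta u_k+\gamma u_{k-1}$. Explicitly,
\[
u_2=\beta^2+\gamma,\quad u_3=\beta^3+\beta\gamma+\gamma\beta,\quad u_4=\beta^4+\beta^2\gamma+\beta\gamma\beta+\gamma\beta^2+\gamma^2 .
\]
For $F=x^5+T_3x^3+T_2x^2+T_1x+T_0$ we have $F(\Theta)v_1=\Theta F(\Theta)v_2$, and so
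\begin{equation}\label{eq:F}
F(\Theta)=\begin{pmatrix}\beta r+r'&r\\ \gamma r&r'\end{pmatrix},\qquad
\begin{aligned}
r&=u_4+T_3u_2+T_2\beta+T_1,\\
r'&=\gamma u_3+T_3\gamma\beta+T_2\gamma+T_0 .
\end{aligned}
\end{equation}
The equations $r'=0$ and $r=0$ are the last two relations of Theorem \ref{thm:main}(4).

\subsection{Resolutions of Kleinian singularities}
Orient $\widetilde\Gamma$ towards its branch vertex. Each leg of $\widetilde\Gamma$ is then governed by the following algebra. For $m\ge1$, let $L_m$ have vertices $0,\dots,m$, arrows $x_i\colon i-1\to i$ and $x_i^*\colon i\to i-1$, and relations
\[
x_1x_1^*=0,\qquad x_{i+1}x_{i+1}^*=x_i^*x_i\quad(1\le i<m).
\]
No relation is imposed at $m$. Put $a=x_1\cdots x_m$, $a^*=x_m^*\cdots x_1^*$ and $\eps=x_m^*x_m$. Modules are right modules.

\begin{proposition}\label{prop:leg}
\leavevmode
\begin{enumerate}
\item In $L_m$ we have $a\eps=0$, $\eps a^*=0$, $aa^*=0$ and $a^*a=\eps^m$. Every nontrivial path with both ends in $\{0,m\}$ equals a product of $a$, $a^*$ and $\eps$.
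\item Any two vector spaces $V_0,V_m$, with maps $a,a^*,\eps$ satisfying these four relations, extend to an $L_m$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $z=\sum_ix_i^*x_i$, so that $ze_0=0$ and $ze_m=\eps$. The relations say that $x_ix_i^*=ze_{i-1}$ and $x_i^*x_i=ze_i$. Hence $z$ commutes with every arrow, and every path is a power of $z$ times a path without backtracking. All the claims follow.

(2) On $V_m\oplus V_0$ define commuting operators
\[
\phi\colon(w,w')\mapsto(w,0),\qquad \psi\colon(w,w')\mapsto(w\eps,w').
\]
Consider the graphs $U_0=\{(w'a,w')\}\cong V_0$ and $U_m=\{(w,wa^*)\}\cong V_m$. The four relations give, in order,
\[
U_0\phi\psi=0,\qquad U_m\phi\psi\subset U_m,\qquad U_0\phi^m\subset U_m,\qquad U_m\psi^m\subset U_0 .
\]
Set $U_i=U_0\phi^i+U_m\psi^{m-i}$, which is consistent for $i=0$ and $i=m$. Then $U_{i-1}\phi\subset U_i$ and $U_i\psi\subset U_{i-1}$. Let each $x_i$ act by $\phi$ and each $x_i^*$ by $\psi$. This is an $L_m$-module on which $a,a^*,\eps$ act as given.
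\end{proof}

The part of $\widetilde\Gamma$ from $0$ to $c$, which we call the \emph{long leg}, is $L_{l-1}$. Any other leg, with $n-1$ vertices besides the branch vertex, is $L_n/(e_0)$; we call it \emph{short}. A short leg contributes a single loop $b$ at the branch vertex, with $b^n=0$. Taking $V_0=0$ in (2) shows that any operator with $b^n=0$ extends along the leg.

\subsection{Partial resolutions of Kleinian singularities}
Let $B$ be the $\C$-algebra defined by \eqref{L}, \eqref{S} and \eqref{Sig} when $s$, $t$ and all lower coefficients of $P,P_b,F$ are zero.

\begin{proposition}\label{prop:central}
There is a graded isomorphism $B\cong e\Pi e$.
\end{proposition}

\begin{proof}
We give a surjection $B\to e\Pi e$ and show that every $B$-module $V=V_0\oplus V_c$ is the restriction of a $\Pi$-module. Taking $V=B$ then proves injectivity.

Let $l\ne5$. Send $a,a^*,\eps$ to the elements given by the long leg, and the short loops to the loops of the short legs. The relations \eqref{L} and \eqref{S} hold by Proposition \ref{prop:leg}(1), and \eqref{Sig} is the preprojective relation at $c$. Cutting a path at its visits to $c$ leaves pieces that each lie in one leg, so the map is surjective. Proposition \ref{prop:leg}(2) extends $V$ along each leg, and the result is a $\Pi$-module by \eqref{Sig}.

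Let $l=5$, and let $y$ be the arrow from $c$ to the branch vertex. The two short legs give loops $b,d$ at the branch vertex, and
\begin{equation}\label{eq:branch}
b^2=0,\qquad d^3=0,\qquad y^*y+b+d=0,\qquad yy^*=\eps .
\end{equation}
Send $a,a^*,\eps$ to the elements given by the long leg, $\beta$ to $yy^*$, and $\gamma$ to $yby^*$. A path that leaves $c$ by $y$ and first returns by $y^*$ equals $y\omega y^*$ for a word $\omega$ in $b$ and $d$. Eliminating $d$ and using $b^2=0$ makes it a polynomial in $\beta$ and $\gamma$, which gives surjectivity. The column $\Phi=(y,yb)^{\mathsf T}$ satisfies $\Theta\Phi=-\Phi d$ and $\Phi y^*=\Theta^2v_2$. Hence $\Theta^5v_2=-\Phi d^3y^*=0$, and $\Theta^5=0$ by \eqref{eq:F}. So the map is well defined.

Given $V$, place the space $V_c^2/V_c^2\Theta^3$ of classes of row vectors at the branch vertex, and define
\[
wy=(w,0),\qquad (w_1,w_2)y^*=w_1\beta+w_2\gamma,\qquad d=-\Theta,\qquad b=\Theta-y^*y .
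\]
The map $y^*$ is multiplication by $\Theta^2v_2$, so it is well defined because $\Theta^5=0$. The map $b$ is induced by $(w_1,w_2)\mapsto(0,w_1)$. Thus $yy^*=\beta$, $yby^*=\gamma$, and \eqref{eq:branch} holds. Now extend along the three legs by Proposition \ref{prop:leg}(2).
\end{proof}

We identify $\bar A$ with $B$, and put $E=e_cBe_c$. A path from $c$ to $c$ is a word in the loops and $a^*a$. After eliminating $a^*a=\eps^{l-1}$, the rest of \eqref{L} contributes only $\eps^l=0$. Eliminating $\eps=-\sigma$ then gives
\begin{equation}\label{eq:E}
E=\frac{\C\langle\text{short loops}\rangle}{(b^{n_b},\ \sigma^l)}\quad(l\ne5),\qquad
E=\frac{\C\langle\beta,\gamma\rangle}{(u_4,\ \gamma u_3,\ \beta^5)}\quad(l=5).
\end{equation}
For $l\ne5$, call a word \emph{reduced} if it contains no $b^{n_b}$. In degrees below $2l$ the reduced words form a basis of $E$.

\begin{corollary}\label{cor:low}
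\leavevmode
\begin{enumerate}
\item Right multiplication by $\sigma$ is injective on $E$ in degrees at most $2l-4$. In particular $a^*a=(-\sigma)^{l-1}$ is nonzero in $B$.
\item A homogeneous element of $H_+\cR$ of degree at most $2l$ lies in $H$.
\item If $b\in e_cAe_c$ has degree $2$ and is nilpotent in $\bar A$, then $\chi_b\in H[x]$ and $\chi_b\equiv x^l$ modulo $H_+$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $f\ne0$ be homogeneous of degree at most $2l-4$. If $l\ne5$, choose a reduced word $\omega$ occurring in $f$ and a short loop $b$ that is not its last letter. Then $\omega b$ is reduced and occurs in $f\sigma$. If $l=5$, the only relation of $E$ in degrees at most $8$ is $u_4$. It involves $\gamma^2$, whereas $f\beta$ does not.

(2) A nonzero nontrivial path from $0$ to $0$ in $B$ has the form $a\omega a^*$ with $\omega$ nontrivial. So $\cR/H_+\cR=e_0Be_0$ vanishes in degrees strictly between $0$ and $2l$. Now use (A1).

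(3) On $Y$ the characteristic polynomial is $x^l$. So the lower coefficients of $\chi_b$ lie in $H_+\cR$, and they have degrees $2,4,\dots,2l$. Apply (2).
\end{proof}

\subsection{Universal flopping algebras}\label{sec:lift}
Choose homogeneous lifts to $A$ of the generators of $B$, each between the same idempotents, and denote them by the same letters. We now adjust the lifts of the loops until \eqref{L} and \eqref{S} hold. The three propositions below adjust different loops, so they can be applied together.

\begin{proposition}[The long leg]\label{prop:long}
The lift $\eps$ can be chosen so that \eqref{L} holds for some $t\in H_2$ and some normalised $P$, and so that $\tr\eps=t$.
\end{proposition}

\begin{proof}
The element $a\eps$ lies in $H_+A$ and has degree $l+1$. Every path from $0$ to $c$ begins with $a$, so $a\eps=ta$ for some $t\in H_2$. By Corollary \ref{cor:low}(3) we have $\chi_\eps\in H[x]$, and $0=a\chi_\eps(\eps)=\chi_\eps(t)a$. Hence
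\[
\chi_\eps(x)=(x-t)P(x)
\]
with $P\in H[x]$ monic and congruent to $x^{l-1}$. Adding an element of $H_2$ to $\eps$ translates $t$ and the roots of $P$ by that element, so we may assume that $P$ is normalised. Then $\tr\eps=t$.

The element $Z=P(\eps)-a^*a$ lies in $H_+A$ and has degree $2l-2$. So $Z=\sum h_iw_i$, where $h_i\in H$ and the $w_i$ lift a homogeneous basis of $E$ in degrees at most $2l-4$. Moreover
\[
Z(\eps-t)=\chi_\eps(\eps)-a^*(a\eps-ta)=0 .
\]
The elements $w_i(\eps-t)$ are independent over $H$, by Corollary \ref{cor:low}(1) and (A1). Therefore $Z=0$, that is, $a^*a=P(\eps)$.

It follows that $(\eps a^*-ta^*)a=\chi_\eps(\eps)=0$ and $(aa^*-P(t))a=aP(\eps)-P(t)a=0$. Under (A2) the element $a$ is a nonzero row vector, so it can be cancelled from both equations.
\end{proof}

\begin{proposition}[Lengths $2$, $3$, $4$ and $6$]\label{prop:short}
Each short loop $b$ has a lift with $P_b(b)=0$ for some normalised $P_b$ of degree $n_b$.
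\end{proposition}

\begin{proof}
It suffices to find a monic homogeneous $P_b\in H[x]$ of degree $n_b$ with $P_b(b)=0$, since translating $b$ by an element of $H_2$ then normalises it. If $n_b=l$, take $P_b=\chi_b$ by Corollary \ref{cor:low}(3). This leaves $\beta$ for $l=4,6$ and $\gamma$ for $l=6$.

For $\beta$, (A1) gives $\beta^2=f(\beta)+h\gamma$ with $h\in H$ and $f\in H[x]$ of degree at most $1$. Taking the commutator with $\beta$ gives $h(\beta\gamma-\gamma\beta)=0$.

For $\gamma$, (A1) gives $\gamma^3=f(\gamma)+h_1\beta+h_2\beta\gamma+h_3\gamma\beta$ with $h_i\in H$ and $f\in H[x]$ of degree at most $2$. Taking the commutator with $\gamma$ gives
\[
h_1(\gamma\beta-\beta\gamma)+h_2(\gamma\beta\gamma-\beta\gamma^2)+h_3(\gamma^2\beta-\gamma\beta\gamma)=0 .
\]
In both cases the words that appear are reduced and of degree below $2l$, hence independent over $H$. So $h=0$, and $h_1=h_2=h_3=0$.
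\end{proof}

\begin{proposition}[Length $5$]\label{prop:five}
There are lifts $\beta,\gamma$ with $F(\Theta)=0$ for some normalised quintic $F$.
\end{proposition}

\begin{proof}
Since $u_4\in H_+A$ has degree $8$, (A1) gives
\[
u_4=h_1\beta^3+h_2(\beta\gamma+\gamma\beta)+h[\beta,\gamma]+k_1\beta^2+k_2\gamma+k_3\beta+k_4
\]
with $h_1,h_2,h\in H_2$ and $k_i\in H_{\ge4}$. Replacing $(\beta,\gamma)$ by $(\beta+s_1,\gamma+s_2\beta)$, with $s_1,s_2\in H_2$, adds $s_1(4,3)+s_2(3,1)$ to $(h_1,h_2)$. So we may assume $h_1=h_2=0$. Replacing $\gamma$ by $\gamma+s_3$, with $s_3\in H_4$, preserves this and adds $s_3(3,2)$ to $(k_1,k_2)$. So we may also assume $k_1=k_2$. Put
\[
F_0=x^5-k_1x^3-k_3x^2-k_4x .
\]
In the expression \eqref{eq:F} for $F_0(\Theta)$ we now have $r=h[\beta,\gamma]$ and $r'\in H_+A$.

We claim that $h=0$. The top left entry of the identity $[\Theta,F_0(\Theta)]=0$ reads
\[
[\beta,\beta r+r']+h[\gamma,[\beta,\gamma]]=0 .
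\]
Take its class in $H_+A/H_{\ge4}A=H_2\otimes\bar A$. If $h\ne0$, this shows that $[\gamma,[\beta,\gamma]]=[\beta,w]$ in $E$ for some $w$ of degree $8$. Define a linear form on words of degree $10$ by
\[
\beta^5\mapsto0,\qquad \beta^i\gamma\beta^{3-i}\mapsto1,\qquad \gamma\beta\gamma\mapsto2,\qquad \beta\gamma^2,\ \gamma^2\beta\mapsto-3 .
\]
It kills $\beta u_4$, $u_4\beta$, $\gamma u_3$ and $\beta^5$, so it is defined on $E$ by \eqref{eq:E}. It also kills every $[\beta,w]$. But its value on $[\gamma,[\beta,\gamma]]=2\gamma\beta\gamma-\beta\gamma^2-\gamma^2\beta$ is $10$. This proves the claim.

Thus $F_0(\Theta)$ is $r'$ times the identity matrix. As it commutes with $\Theta$, the element $r'$ commutes with $\beta$ and $\gamma$. These generate $e_cAe_c$ over $H$, by \eqref{eq:E} and (A1), so $r'$ is a scalar matrix in (A2). Hence $r'=\frac15\tr r'$ lies in $H_+\cR$. It has degree $10$, so $r'\in H$ by Corollary \ref{cor:low}(2). Take $F=F_0-r'$.
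\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $l\ge2$, and choose lifts as in Section \ref{sec:lift}. The element $\eps+\sigma$ lies in $H_+A$ and has degree $2$, so \eqref{Sig} holds for some $s\in H_2$.

\subsubsection*{The relations are complete}
Let $A'$ be the $H$-algebra defined by \eqref{L}, \eqref{S} and \eqref{Sig} with the coefficients just found. The map $A'\to A$ is an isomorphism modulo $H_+$ by Proposition \ref{prop:central}, so it is surjective. It splits over $H$ because $A$ is free. Its kernel $N$ therefore satisfies $N=H_+N$, and so $N=0$. Hence $A'\cong A$.

\subsubsection*{The coefficients are coordinates}
Let $\mathbf T$ be the list of lower coefficients of $P$ and the $P_b$, or of $P$ and $F$ if $l=5$. These polynomials correspond to the components of $\Gamma\setminus c$, a polynomial of degree $n$ to a component $A_{n-1}$. By (B1), the list $\mathbf T$ has $\dim H-1$ members, and $t,\mathbf T$ have the same degrees as the generators of $H$. In particular $\mathbf T$ has a common zero other than the origin. Let $\xi$ be any such zero.

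Evaluate at a point of $\cY_l$ above $\xi$. By \eqref{S} the short loops are nilpotent there, or $\Theta$ is nilpotent if $l=5$. In either case $\tr\sigma=0$. Taking the trace of \eqref{Sig} gives
\[
t(\xi)=l\,s(\xi).
\]
If $t(\xi)=0$, then every coefficient of the relations vanishes at $\xi$, and the fibre of $A$ at $\xi$ is $B$. The fibre of $\cR=e_0Ae_0$ is then $e_0Be_0=R$, contradicting (B2). So $t(\xi)\ne0$.

Since $H_2$ is one-dimensional, it follows that $s=t/l$. It also follows that the origin is the only common zero of $t$ and $\mathbf T$. So $H$ is finite over the subring that they generate, and they are algebraically independent. This subring has the same Hilbert series as $H$, and therefore equals $H$. Naming the members of $\mathbf T$, with signs, as in Theorem \ref{thm:main} gives parts (2), (3) and (4).

\subsubsection*{Length $1$}
Here $\bar A=\Pi$ by Proposition \ref{prop:flat}. Lift the four arrows. The two preprojective relations have degree $2$, so they become
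\[
a_0a_0^*-a_1^*a_1=te_0,\qquad a_1a_1^*-a_0^*a_0=t'e_c
\]
with $t,t'\in H_2$. As above, these relations present $A$. Since $\cM$ is a line bundle, $a_ia_i^*$ and $a_i^*a_i$ are multiplication by the same function, so $t'=-t$. Finally $t\ne0$ by (B2), and $H=\C[t]$ by (B1). \qed

\begin{remark}
The proof produces the coordinates $t,\mathbf T$ from the algebra $\mathcal{A}_l$ itself. It does not express them in terms of the simple roots, which Theorem \ref{thm:main} does not require. Formulas of that kind are given in \cite[Section 4]{K19}.
\end{remark}

\end{document}
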